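# Sharp Mass Bounds for the Antisymmetric Tensor Field Reduced on a Warped Fifth Dimension

Claude

*Autonomous unpublished manuscript*

We reduce the five-dimensional antisymmetric tensor field on a compact fifth dimension with an arbitrary warp factor. The masses $m_n$ that couple the four-dimensional tensor and vector fields are compared, level by level, with the Kaluza-Klein graviton masses $M_n$. On a circle, or on an interval that retains the Maxwell field, we prove $m_n>M_n/3$ for every warp factor. On an interval that retains the massless tensor, the same bound holds for every monotone warp factor. The null energy condition gives the opposite bound $m_n\le M_n$. Both constants are optimal at every level. We extend the upper bound to a dilaton coupling; for the string coupling with a massless tensor the optimal constant is $\sqrt3$. As a consequence of the lower bound, the magnetic charge induced by the reduction is screened, with a screening length less than $3/M_1$.

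## I. INTRODUCTION

The antisymmetric tensor potential couples to a string in the way that the Maxwell potential couples to a particle, and the two potentials can combine into a single massive field.[1,2] Kalb[3] showed that such a pair arises from one antisymmetric field in flat five-dimensional space-time (5D). The resulting four-dimensional (4D) fields interact through their derivatives along the compact direction, and one of these derivatives acts as a magnetic charge density. That work notes that the fields decouple when the derivatives are small, but does not determine when they are small.

The scale of decoupling is set by the Kaluza-Klein masses $m_n$. In a warped space-time[4] they depend on a whole function, and they can be exponentially small compared with the inverse size of the fifth dimension. The antisymmetric field has been studied in the Randall-Sundrum background,[5,6] and Fu, Liu, Guo and Zhang[7] gave its gauge invariant reduction for a general warp factor. Their mode equations must then be solved one background at a time.

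The graviton masses $M_n$ are a natural standard of comparison, since they depend only on the geometry.[8] The comparison is known in particular models. The lightest massive mode of a bulk vector field, which is dual to the 5D antisymmetric field, has $m_1/M_1\approx2.4/3.8$ in the Randall-Sundrum background.[9,10] In an asymptotically linear dilaton background the two continuum thresholds have ratio $1/3$.[11] Bounds that hold for general backgrounds have been found for other fields. De Luca, De Ponti, Mondino and Tomasiello[12] bound $M_n$ by geometric data. Mirbabayi and Villadoro[13] found numerically, and Bertucci, Bonifacio and Hinterbichler[14] proved, that some scalar has squared mass at most $\tfrac43M_1^2$. Da Rold, Megías, Quirós and Salas[15] obtained a stronger scalar bound for a family of 5D models. We know of no corresponding general bound for the antisymmetric field or its dual.

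We here prove the two-sided bound

$$\tfrac13M_n<m_n\le M_n,\qquad n=1,2,\dots \tag{1.1}$$

The left inequality needs no energy condition. It holds for every warp factor on a circle, which is the compactification of Ref. 3, and on the interval that retains the massless vector. On the interval that retains the massless tensor it holds for every monotone warp factor. The right inequality holds whenever the bulk obeys the null energy condition. Every ratio allowed by (1.1) occurs. We then include a dilaton in the upper bound, and use the lower bound to control the induced magnetic charge. Sections I and II collect known material, and the new results are in Sections III to VI.

### A. Warped Five Dimensional Action

Write $z=x^4$, with $0\le z\le L$. A prime denotes $\partial_z$ and a dot denotes $\partial_0$. The Einstein frame metric is

$$ds^2=\frac{\eta_{\mu\nu}dx^\mu dx^\nu+dz^2}{w(z)^2},\qquad b\equiv\frac{w'}{w}, \tag{1.2}$$

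with $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1,1)$. The function $w$ is positive, continuous and piecewise $C^2$ on $[0,L]$. Its finitely many kinks represent branes.

The antisymmetric potential $\mathcal A_{AB}$ vanishes in the background, and its field strength is $\mathcal F_{ABC}=\partial_A\mathcal A_{BC}+\text{cyclic}$. We raise indices with the flat metric. The determinant contributes $w^{-5}$ and three inverse metrics contribute $w^6$, so the minimally coupled action is

$$S=-\int d^4x\,dz\left(\frac{w}{12}\mathcal F^{ABC}\mathcal F_{ABC}+\frac12\mathcal J^{AB}\mathcal A_{AB}\right). \tag{1.3}$$

Here $\mathcal J^{AB}$ is a conserved external current density. Gravity is described by the 5D Einstein action. Unless stated otherwise, there are no kinetic terms localized on branes.

### B. Field Equations and Boundary Conditions

As in Ref. 3, we define $A_{\mu\nu}=\mathcal A_{\mu\nu}$, $a_\mu=\mathcal A_{\mu4}$, $J^{\mu\nu}=\mathcal J^{\mu\nu}$, $j^\mu=\mathcal J^{\mu4}$, and

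$$F_{\mu\nu\rho}=\mathcal F_{\mu\nu\rho},\qquad f_{\mu\nu}=\mathcal F_{\mu\nu4}=\partial_\mu a_\nu-\partial_\nu a_\mu+A'_{\mu\nu}. \tag{1.4}$$

The Euler-Lagrange equations and Bianchi identities are then

$$w\,\partial_\mu F^{\mu\nu\rho}+(wf^{\nu\rho})'=J^{\nu\rho},\qquad w\,\partial_\mu f^{\mu\nu}=j^\nu, \tag{1.5}$$

$$\varepsilon^{\mu\nu\rho\sigma}\partial_\mu F_{\nu\rho\sigma}=0,\qquad \partial_\mu f_{\nu\rho}+\partial_\nu f_{\rho\mu}+\partial_\rho f_{\mu\nu}=F'_{\mu\nu\rho}. \tag{1.6}$$

The flat equations of Ref. 3 are the case $w=1$. We consider three compactifications.

* On the *circle*, $w$ and all fields have period $L$.
* On the *vector interval*, $A_{\mu\nu}=0$ at both ends.
* On the *tensor interval*, $f_{\mu\nu}=0$ at both ends.

The intervals are the two parity assignments on $S^1/\mathbb Z_2$. Each is named after the massless field that it retains.

## II. DIMENSIONAL REDUCTION

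### A. Lagrangian

Let the mode functions satisfy

$$-(w\chi_n')'=m_n^2\,w\chi_n,\qquad\int_0^Lw\,\chi_n\chi_l\,dz=\delta_{nl}. \tag{2.1}$$

The boundary conditions are periodic on the circle, Dirichlet on the vector interval, and Neumann on the tensor interval. The nonzero masses are listed with multiplicity as $m_1\le m_2\le\dots$. A constant mode $\chi_0$, with $m_0=0$, exists on the circle and on the tensor interval.

The functions $\xi_n=\chi_n'/m_n$, $n\ge1$, are also orthonormal with weight $w$. On the circle and on the vector interval they are supplemented by $\xi_0\propto1/w$. Expanding $A_{\mu\nu}=\sum A^{(n)}_{\mu\nu}\chi_n$ and $a_\mu=\sum a^{(n)}_\mu\xi_n$ gives the source-free Lagrangian[7]

$$\mathcal L_4=-\sum_n\left[\frac1{12}\left(F^{(n)}_{\mu\nu\rho}\right)^2+\frac14\left(\partial_\mu a^{(n)}_\nu-\partial_\nu a^{(n)}_\mu+m_nA^{(n)}_{\mu\nu}\right)^2\right]. \tag{2.2}$$

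The zero modes decouple from each other, and each higher level is a Stueckelberg pair of mass $m_n$. Thus the numbers $m_n$ contain the entire coupling between the tensor and vector fields.

### B. Graviton Masses

The spin-two fluctuations of (1.2) obey[8]

$$-(w^{-3}\psi_n')'=M_n^2\,w^{-3}\psi_n, \tag{2.3}$$

with periodic conditions on the circle and Neumann conditions on either interval. Again $M_1\le M_2\le\dots$ are the nonzero masses.

To treat the towers together, let $0<\mu_1(s)<\mu_2(s)<\dots$ be the eigenvalues $\mu$ of the Dirichlet problem

$$-(w^su')'=\mu^2w^su,\qquad u(0)=u(L)=0, \tag{2.4}$$

where $s$ is any real exponent. If $u$ solves the differential equation with exponent $s$, then $w^su'$ solves it with exponent $-s$. For $\mu\ne0$ this map is invertible. It exchanges Neumann and Dirichlet conditions and preserves periodicity. On the interval we therefore have

$$M_n=\mu_n(3),\qquad m_n=\begin{cases}\mu_n(1)&\text{vector interval},\\ \mu_n(-1)&\text{tensor interval}.\end{cases} \tag{2.5}$$

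On the circle $M_n=\bar\mu_n(3)$ and $m_n=\bar\mu_n(1)$, where $\bar\mu_n(s)$ are the nonzero periodic eigenvalues.

A 5D Maxwell field has weight $w^{-1}$. With the usual Neumann conditions its nonzero masses are $\mu_n(1)$. Our results for the vector interval thus apply also to Kaluza-Klein gauge bosons.

## III. LOWER MASS BOUND

### A. Phase Equation

We use Prüfer's substitution[16,17] $u=r\sin\theta$, $u'=\mu r\cos\theta$, with $\mu>0$. Equation (2.4) reads $u''+sbu'+\mu^2u=0$, and so

$$\theta'=\mu+\tfrac12sb\sin2\theta,\qquad\theta(0)=0. \tag{3.1}$$

The phase crosses multiples of $\pi$ only upward. In particular $\theta\ge0$. The $n$th eigenfunction has $n-1$ interior zeros, so $\theta(L)=n\pi$ when $\mu=\mu_n(s)$.

Suppose that a Lipschitz function $\Phi$ satisfies, almost everywhere,

$$\Phi'=\mu+\tfrac12sb\sin2\Phi-\epsilon(z),\qquad\Phi(0)\le0, \tag{3.2}$$

where $\epsilon\ge0$ and $\int_0^L\epsilon\,dz>0$. Subtracting (3.2) from (3.1) gives $(\theta-\Phi)'=p\,(\theta-\Phi)+\epsilon$, for a function $p$ with $|p|\le|sb|$. Hence

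$$\theta(L)-\Phi(L)\ge\int_0^L\epsilon(z)\exp\left(\int_z^Lp\right)dz>0. \tag{3.3}$$

Taking $\Phi$ to be the phase at a smaller value of $\mu$ shows that $\theta(L)$ increases strictly with $\mu$. We conclude that

$$\text{(3.2) and }\Phi(L)\ge n\pi\quad\Longrightarrow\quad\mu_n(s)<\mu. \tag{3.4}$$

### B. Scaling of the Exponent

We now construct a change of angle that multiplies the term containing $b$ by a constant, whatever $b$ may be. Fix $\sigma>1$. Let $G$ be the continuous increasing function that fixes every multiple of $\pi/2$ and satisfies

$$\tan G(\theta)=|\tan\theta|^{\sigma-1}\tan\theta. \tag{3.5}$$

It also fixes the odd multiples of $\pi/4$. With $x=\ln|\tan\theta|$ we have

$$|\sin2\theta|=\frac1{\cosh x},\qquad|\sin2G|=\frac1{\cosh\sigma x},\qquad G_\theta\equiv\frac{dG}{d\theta}=\sigma\,\frac{\cosh x}{\cosh\sigma x}. \tag{3.6}$$

The derivative tends to zero at multiples of $\pi/2$, so $G$ is $C^1$. Since $\sin2\theta$ and $\sin2G$ have the same sign,

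$$G_\theta\sin2\theta=\sigma\sin2G,\qquad0\le G_\theta\le\sigma. \tag{3.7}$$

Let $\theta$ solve (3.1) with $\mu=\mu_n(s)$, and put $\Phi=G(\theta)$. Then $\Phi(0)=0$, $\Phi(L)=n\pi$, and

$$\Phi'=\sigma\mu+\tfrac12\sigma sb\sin2\Phi-\mu\,(\sigma-G_\theta). \tag{3.8}$$

This is (3.2) with $(\mu,s)$ replaced by $(\sigma\mu,\sigma s)$. The function $\epsilon=\mu(\sigma-G_\theta)$ is nonnegative, and it is positive near $z=0$. By (3.4), for every warp factor, every real $s$ and every level,

$$\mu_n(\sigma s)<\sigma\,\mu_n(s),\qquad\sigma>1. \tag{3.9}$$

Taking $s=1$ and $\sigma=3$, we obtain

$$M_n<3m_n\qquad\text{(vector interval, any }w). \tag{3.10}$$

### C. Circle

Cut the circle at a point $z_0$, and let $\mu_n(s;z_0)$ be the Dirichlet eigenvalues on $[z_0,z_0+L]$. We use two classical facts about periodic Sturm-Liouville problems.[17] First, for every $z_0$ and every $l\ge1$,

$$\bar\mu_{2l-1}(s)\le\mu_{2l}(s;z_0)\le\bar\mu_{2l}(s). \tag{3.11}$$

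Second, real eigenfunctions belonging to $\bar\mu_{2l-1}$ or $\bar\mu_{2l}$ have exactly $2l$ zeros per period. Either inequality in (3.11) therefore becomes an equality when we cut at a zero of the corresponding eigenfunction.

Choose $z_1$ at a zero of the eigenfunction for $\bar\mu_{2l-1}(s)$, and $z_2$ at a zero of the eigenfunction for $\bar\mu_{2l}(\sigma s)$. Equation (3.9) gives

$$\begin{aligned}\bar\mu_{2l-1}(\sigma s)&\le\mu_{2l}(\sigma s;z_1)<\sigma\mu_{2l}(s;z_1)=\sigma\bar\mu_{2l-1}(s),\\ \bar\mu_{2l}(\sigma s)&=\mu_{2l}(\sigma s;z_2)<\sigma\mu_{2l}(s;z_2)\le\sigma\bar\mu_{2l}(s).\end{aligned} \tag{3.12}$$

Thus (3.9) holds for the periodic spectrum as well, and

$$M_n<3m_n\qquad\text{(circle, any }w). \tag{3.13}$$

The argument extends to a potential of rank $q$ in $d$ space-time dimensions, one of which is a warped circle. The exponents are $2q+2-d$ for the potential and $2-d$ for the graviton. For $1\le q\le d-3$ and $d\ne2q+2$, the factor 3 becomes $(d-2)/|d-2q-2|$.

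### D. Tensor Interval

Here the exponents $-1$ and $3$ have opposite signs, so (3.9) does not apply directly. Let $\theta$ solve (3.1) with $s=-1$ and $\mu=\mu_n(-1)$. Then $\theta+\pi/2$ obeys the phase equation with $s=+1$. By the calculation (3.8), with $\sigma=3$, the function $\Phi=G(\theta+\pi/2)$ obeys

$$\Phi'=3\mu+\tfrac32b\sin2\Phi-\epsilon,\qquad\epsilon\ge0. \tag{3.14}$$

However, it starts at $\pi/2$, whereas (3.2) requires $\Phi(0)\le0$.

One remedy is to subtract $\pi$. The new function still obeys (3.14), and it runs from $-\pi/2$ to $(n-\tfrac12)\pi$. Replacing $n$ by $n+1$ and using (3.4), we find

$$M_n<3m_{n+1}\qquad\text{(tensor interval, any }w). \tag{3.15}$$

If $w$ is monotone, no level need be lost. After a reflection of $z$ we may assume $b\ge0$. Define

$$\Phi=\begin{cases}3\theta,&0\le\theta\le\pi/4,\\ G(\theta+\pi/2),&\theta\ge\pi/4.\end{cases} \tag{3.16}$$

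At $\theta=\pi/4$ both branches have value $3\pi/4$ and slope 3, so $\Phi$ is a $C^1$ function of $\theta$. The second branch obeys (3.14), with $\epsilon>0$ near $z=L$. On the first branch $\Phi'=3\mu-\tfrac32b\sin2\theta$, which is (3.14) with

$$\epsilon=\tfrac32b\,(\sin6\theta+\sin2\theta)=3b\sin4\theta\cos2\theta\ge0. \tag{3.17}$$

Now $\Phi(0)=0$ and $\Phi(L)=(n+\tfrac12)\pi$. Therefore

$$M_n<3m_n\qquad\text{(tensor interval, monotone }w). \tag{3.18}$$

The bounds on $M_n$ in this section survive the addition of 4D Einstein terms with positive coefficients on branes, such as those of Ref. 10. These terms only increase the norm in the Rayleigh quotient of (2.3), and so they cannot raise any $M_n$.

## IV. UPPER MASS BOUND

For the opposite inequality we compare quadratic forms on the interval. A variational comparison with the Dirichlet form of the graviton problem was used for the radion in Ref. 15.

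Put $v=w^{s/2}u$ and $D_sv=v'-\tfrac12sbv$, and let $\|\cdot\|$ be the $L^2(dz)$ norm. The min-max principle reads

$$\mu_n(s)=\min_{\dim E=n}\ \max_{0\ne v\in E}\frac{\|D_sv\|}{\|v\|}. \tag{4.1}$$

Here $E$ runs over subspaces of $H^1_0(0,L)$, a space that does not depend on $s$. Integrating by parts and using $b'=w''/w-b^2$, we have

$$\|D_sv\|^2=\int\left(v'^2+V_sv^2\right)dz,\qquad V_s=\frac s2\frac{w''}w+\frac{s(s-2)}4b^2, \tag{4.2}$$

where $w''$ includes delta functions at interior kinks. In particular,

$$V_3-V_{-1}=\frac{2w''}w,\qquad V_3-V_1=\frac{w''}w+b^2. \tag{4.3}$$

### A. Null Energy Condition

For the null vector $k^A=(1,0,0,0,1)$, the Ricci tensor of (1.2) gives $\mathcal R_{AB}k^Ak^B=3w''/w$. By Einstein's equations, the null energy condition is the familiar convexity condition[18]

$$w''\ge0. \tag{4.4}$$

We impose it only on $0<z<L$. The end branes may have tension of either sign, because $v$ vanishes there. Both differences in (4.3) are then nonnegative, and (4.1) gives

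$$m_n\le M_n\qquad\text{(either interval, }w''\ge0). \tag{4.5}$$

On the circle the null energy condition forces $w$ to be constant, and $m_n=M_n$. This completes the proof of (1.1).

We can also identify the case of equality when $w$ is $C^2$. For $s=\pm1$, consider the potentials $V_s+t(V_3-V_s)$ with $0\le t\le1$. Their $n$th Dirichlet eigenvalue is simple, and its $t$ derivative is $\int(V_3-V_s)v_t^2\,dz$, where $v_t$ is the normalized eigenfunction. Since $v_t$ has finitely many zeros, the derivative is positive unless $V_3=V_s$ identically.

Equality in (4.5) at one level therefore implies equality at all levels. On the vector interval it occurs exactly when the bulk is flat. On the tensor interval it occurs exactly when $w''=0$, that is, when the bulk is flat or anti-de Sitter.

### B. Dilaton Coupling

Let the gravitational Lagrangian be proportional to $\mathcal R-(\partial\phi)^2$, and let all other sources obey the null energy condition. Multiply the kinetic term in (1.3) by a smooth positive function $Z(\phi)$ with $|d\ln Z/d\phi|\le\alpha$. We take $\phi(z)$ to be continuous and piecewise $C^2$, and write $\gamma=(\ln Z)'$. Einstein's equations now give

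$$\frac{3w''}w\ge\phi'^2,\qquad\text{and hence}\qquad\gamma^2\le3\alpha^2\,\frac{w''}w. \tag{4.6}$$

The graviton equation is unchanged, while the weight in (2.1) becomes $wZ$. The masses $m_n$ are then given by (4.1) with numerator $\|D_{-1}v+\tfrac12\gamma v\|$ on the tensor interval, and $\|D_1v-\tfrac12\gamma v\|$ on the vector interval.

Let $P^2=2\int(w''/w)v^2dz$. By (4.3) and (4.6),

$$\|D_3v\|^2=\|D_{-1}v\|^2+P^2,\qquad\|\tfrac12\gamma v\|^2\le\tfrac38\alpha^2P^2. \tag{4.7}$$

For any real $t$, the triangle and Cauchy-Schwarz inequalities then yield

$$\|D_{-1}v+\tfrac12t\gamma v\|\le\sqrt{1+\tfrac38t^2\alpha^2}\;\|D_3v\|. \tag{4.8}$$

For the tensor interval we take $t=1$. For the vector interval we write $D_1-\tfrac12\gamma=\tfrac12D_3+\tfrac12(D_{-1}-\gamma)$ and take $t=-2$. The results are

$$m_n\le\sqrt{1+\tfrac38\alpha^2}\;M_n\qquad\text{(tensor interval)}, \tag{4.9}$$

$$m_n\le\tfrac12\left(1+\sqrt{1+\tfrac32\alpha^2}\right)M_n\qquad\text{(vector interval)}. \tag{4.10}$$

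In this normalization the tree-level string action in five dimensions[19] has $Z=e^{-4\phi/\sqrt3}$. The two bounds become $m_n\le\sqrt3\,M_n$ and $m_n\le2M_n$, whatever the dilaton potential.

## V. EXTREMAL BACKGROUNDS

### A. Minimal Coupling

The linear dilaton metric $w=e^{kz}$ is monotone and convex. It has $V_s=s^2k^2/4$, so on either interval

$$\frac{m_n^2}{M_n^2}=\frac{k^2L^2+4\pi^2n^2}{9k^2L^2+4\pi^2n^2}. \tag{5.1}$$

As $kL$ runs over $[0,\infty)$, the ratio $m_n/M_n$ takes every value in $(\tfrac13,1]$. Reflecting this profile produces a circle of length $2L$ with the same nonzero masses, each occurring twice. The constants in (1.1) are therefore optimal at every level, in all three compactifications.

The hypotheses cannot be dropped. Consider the Dirichlet problem with weight $e^{-\kappa|z|}$ on $[-\ell,\ell]$, where $\kappa\ell>2$. Its ground state is $e^{\kappa|z|/2}\sinh\beta(\ell-|z|)$, where $\beta>0$ solves $\tanh\beta\ell=2\beta/\kappa$. The eigenvalue is

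$$\mu=\frac{\kappa}{2\cosh\beta\ell}\sim\kappa\,e^{-\kappa\ell/2}\qquad(\kappa\ell\to\infty). \tag{5.2}$$

First take $w=e^{k|z|}$ with $k>0$, which is convex but not monotone. On the tensor interval $m_1\sim ke^{-k\ell/2}$, while (4.2) gives $M_1\ge3k/2$. Without monotonicity, (3.18) thus fails with any constant.

Next take $w=e^{-k|z|}$, which violates (4.4). Now $M_1\sim3ke^{-3k\ell/2}$. On the vector interval $m_1\sim ke^{-k\ell/2}$, and on the tensor interval $m_1\ge k/2$. Without the energy condition, (4.5) also fails with any constant.

### B. Dilaton Coupling

We now show that the constant in (4.9) is optimal for $n=1$ and every $\alpha$. Put $\lambda=\sqrt3\,\alpha/4$, so that the constant is $\Gamma=\sqrt{1+2\lambda^2}$. Solve

$$b'=\lambda^2y^2-b^2,\qquad y'=-1+by+(2\lambda^2-1)y^2,\qquad b(0)=y(0)=0. \tag{5.3}$$

The solution is odd in $z$, with a maximal interval of existence $(-z_*,z_*)$. Define a background and a positive even function $v$ by

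$$\frac{w'}w=b,\qquad\phi'=\sqrt3\,\lambda y,\qquad Z=e^{\alpha\phi},\qquad\frac{v'}v=y-\frac b2. \tag{5.4}$$

Then $w''/w=\lambda^2y^2$ and $\gamma=4\lambda^2y$, so (4.6) is saturated. The operator $D=D_{-1}+\tfrac12\gamma$ satisfies $Dv=\Gamma^2yv$. Using (5.3), we find

$$\begin{aligned}\frac{v''}v&=-1+\tfrac32\lambda^2y^2+\tfrac34b^2=V_3-1,\\ D^\dagger Dv&=\Gamma^2\left[-y'+by+(2\lambda^2-1)y^2\right]v=\Gamma^2v,\end{aligned} \tag{5.5}$$

where $D^\dagger=-\partial_z+\tfrac12(b+\gamma)$.

Restrict this background to $[-\ell,\ell]$ with $\ell<z_*$. For any $\zeta$ that vanishes at the ends, (5.5) and an integration by parts give

$$\|D(v\zeta)\|^2=\Gamma^2\|v\zeta\|^2+\|v\zeta'\|^2,\qquad\|D_3(v\zeta)\|^2=\|v\zeta\|^2+\|v\zeta'\|^2. \tag{5.6}$$

It follows that $m_1^2=\Gamma^2+\delta$ and $M_1^2=1+\delta$, where $\delta=\min_\zeta\|v\zeta'\|^2/\|v\zeta\|^2$. We must show that $\delta\to0$ as $\ell\to z_*$.

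Let $I(z)=\int_0^zv^{-2}dz$ and choose $\zeta=1-I(|z|)/I(\ell)$. Then $\|v\zeta'\|^2=2/I(\ell)$, while $\|v\zeta\|$ increases with $\ell$. It is therefore enough that $I(\ell)\to\infty$.

For $z>0$ we have $b\ge0$, because $w$ is convex and $w'(0)=0$. We also have $y<0$, because $y'=-1$ at every zero of $y$. Thus $h=-v'/v=\tfrac12b-y$ is positive. If $z_*=\infty$, then $v$ decreases and $I$ diverges. If $z_*<\infty$, the solution of (5.3) leaves every bounded set, so $h\to\infty$ at $z_*$. Since $V_3\ge0$, equation (5.5) gives $h'\le h^2+1$. Integrating back from $z_*$, we obtain $h\ge\cot(z_*-z)$ near $z_*$. Hence $v\le\text{const}\cdot(z_*-z)$, and $I$ again diverges. In both cases

$$m_1/M_1\to\sqrt{1+\tfrac38\alpha^2}\qquad(\ell\to z_*). \tag{5.7}$$

The lower bound does not extend to strong dilaton coupling. For $\alpha\ge1/\sqrt3$, the profiles $w=e^{kz}$ and $\phi=-kz/\alpha$, with $Z=e^{\alpha\phi}$, satisfy (4.6) and have $wZ=1$. Then $m_n=n\pi/L$ while $M_n>3k/2$, so the ratio can be arbitrarily small.

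## VI. SPECIFIC LORENTZ FRAME

### A. Magnetic Charge Density

We return to minimal coupling and choose a 4D frame. Define

$$E_i=f_{i0},\quad B_i=\tfrac12\varepsilon_{ijk}f_{jk},\quad R_i=\tfrac12\varepsilon_{ijk}F_{0jk},\quad K=F_{123},\quad\tau_i=\tfrac12\varepsilon_{ijk}J^{jk}. \tag{6.1}$$

The Bianchi identities (1.6) do not contain $w$, and they keep the form found in Ref. 3:

$$\vec\nabla\cdot\vec B=K',\qquad\vec\nabla\times\vec E+\dot{\vec B}=\vec R\,',\qquad\vec\nabla\cdot\vec R=\dot K. \tag{6.2}$$

The spatial components of the first equation in (1.5) are $w(\vec\nabla K-\dot{\vec R})+(w\vec B)'=\vec\tau$. Taking the divergence and using (6.2), we obtain

$$w\,(\nabla^2K-\ddot K)+(wK')'=\vec\nabla\cdot\vec\tau. \tag{6.3}$$

The field $K$ obeys the same boundary conditions as the $\chi_n$, so we expand $K=\sum K_n\chi_n$. A constant mode does not contribute to $K'$. The magnetic charge density is therefore carried entirely by the massive levels.

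### B. Screening

Consider a static source supported in $|\vec x|\le r_0$, with $\vec\nabla\cdot\vec\tau$ continuous, and static fields that vanish at spatial infinity. Equation (6.3) becomes

$$(\nabla^2-m_n^2)K_n=S_n,\qquad S_n(\vec x)=\int_0^L\chi_n\,\vec\nabla\cdot\vec\tau\,dz. \tag{6.4}$$

The magnetic charge inside a sphere of radius $r$, at position $z$, is

$$Q(r,z)=\oint\vec B\cdot d\vec S=\sum_{n\ge1}Q_n(r)\,\chi_n'(z),\qquad Q_n(r)=\int_{|\vec x|<r}K_n\,d^3x. \tag{6.5}$$

Since $S_n$ is a divergence, (6.4) gives $\int K_n\,d^3x=0$ for $n\ge1$. Hence $Q_n$ is minus the integral of $K_n$ outside the sphere. For $r>r_0$, the spherical average of the Yukawa kernel yields

$$Q_n(r)=\frac{(1+m_nr)\,e^{-m_nr}}{m_n^2}\int S_n(\vec x)\,\frac{\sinh m_n|\vec x|}{m_n|\vec x|}\,d^3x. \tag{6.6}$$

Using $\sinh t\le te^t$, we have

$$m_n|Q_n|\le\left(r+\frac1{m_n}\right)e^{-m_n(r-r_0)}\int|S_n|\,d^3x. \tag{6.7}$$

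The factor in front of the integral decreases with $m_n$. Under the hypotheses of (3.10), (3.13) or (3.18), we may therefore replace $m_n$ in it by $M_1/3$. Moreover $\int wQ^2dz=\sum m_n^2Q_n^2$, and Bessel's inequality gives $\sum S_n^2\le\int w^{-1}(\vec\nabla\cdot\vec\tau)^2dz$. Minkowski's inequality then gives

$$\left(\int_0^LwQ^2\,dz\right)^{1/2}\le\left(r+\frac3{M_1}\right)e^{-M_1(r-r_0)/3}\int d^3x\left(\int_0^L\frac{(\vec\nabla\cdot\vec\tau)^2}{w}\,dz\right)^{1/2}. \tag{6.8}$$

The induced magnetic charge thus has total value zero. Its range is less than three times the range $1/M_1$ of the force carried by the lightest massive graviton.

The exponent in (6.8) is optimal. Take $\vec\tau=w\chi_1\vec\nabla\varphi$, where $\varphi(\vec x)\ge0$ is a smooth bump, and set the other components of the current to zero. This current is conserved, because $\vec\nabla\times\vec\tau=0$. It excites only $n=1$, and the integral in (6.6) equals $m_1^2\int\varphi\,\sinh(m_1|\vec x|)/(m_1|\vec x|)\,d^3x>0$. The charge therefore falls off exactly as $re^{-m_1r}$, and by (5.1) $m_1$ can be arbitrarily close to $M_1/3$.

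## VII. CONCLUSION

The coupling between the 4D tensor and vector fields is fixed, to within a factor of three, by the graviton spectrum. On the circle and on the vector interval, no warping can lower $m_n$ to $M_n/3$. The same is true on the tensor interval for monotone warping. The null energy condition keeps $m_n$ at or below $M_n$, and all ratios between these limits occur. By duality the statements apply to 5D gauge bosons as well.

The lower bound turns the slow-variation condition of Ref. 3 into an estimate. The massless fields decouple exactly, and the magnetic charge induced by a static source is screened according to (6.8).

With a dilaton, the upper bound persists, and its constant on the tensor interval is optimal for the lightest level. We have not determined whether the constant in (4.10) is optimal for $\alpha>0$, nor what lower bound holds for $0<\alpha<1/\sqrt3$.
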